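\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ht}{\tilde{H}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\del}{\operatorname{del}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\indmatch}{\nu_{\mathrm{ind}}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title[Cohen-Macaulay extensions that preserve regularity]{Cohen-Macaulay extensions of square-free monomial ideals that preserve regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

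\begin{abstract}
We show that, over any given field, every square-free monomial ideal generated in degrees at least two can be made Cohen-Macaulay by adding new variables and quadrics that involve them. This can be done without changing the Krull dimension, the Castelnuovo-Mumford regularity, the regularity of any initial segment of the minimal free resolution, or the induced matching number. Any relation among these invariants that holds in the Cohen-Macaulay case therefore holds in general. In particular, Cohen-Macaulay edge ideals whose resolutions are linear for $p$ steps have unbounded regularity, for every $p$ and in every characteristic. We also show that the extension cannot in general be taken to be vertex-decomposable or shellable.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, and let $R=k[x_1,\dots,x_n]$. A square-free monomial ideal $I\subseteq R$ is the edge ideal of a simple hypergraph $\HH$, and one would like to read the Castelnuovo-Mumford regularity of $R/I$ from the combinatorics of $\HH$. The basic lower bound comes from induced matchings \cite{HVT,MV}. Upper bounds come from matchings, and more generally from the 2-collages of H\`a and Woodroofe \cite{HW}. These bounds can be far apart.

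Much better results are known for various classes of Cohen-Macaulay or sequentially Cohen-Macaulay ideals. H\`a and Woodroofe \cite{HW} gave an exact recursion for vertex-decomposable hypergraphs. The regularity of $R/I$ equals the induced matching number for sequentially Cohen-Macaulay bipartite graphs \cite{VT} and for vertex-decomposable graphs without 5-cycles \cite{KM}. Dao, Huneke and Schweig \cite{DHS} proved that edge ideals with linear first syzygies have regularity $O(\log n)$. Constantinescu, Kahle and Varbaro improved this to $O(\log\log n)$ in the Cohen-Macaulay case \cite{CKV2}, and to a constant in the Gorenstein case \cite{CKV1}. It is thus natural to ask what the Cohen-Macaulay property by itself says about regularity.

The main goal of this paper is to show that it says nothing about how regularity is related to dimension, to induced matchings, or to the degrees at which the resolution becomes less linear. Recall that $R/I$ has \emph{property $N_p$} if $I$ is generated by quadrics and the resolution of $R/I$ is linear through homological degree $p$. The supremum of such $p$ is the \emph{Green-Lazarsfeld index}. For graphs, our result reads:

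\begin{thm}\label{thm:graphs}
Every graph with at least one edge is an induced subgraph of a graph that is Cohen-Macaulay over $k$ and has the same regularity, Green-Lazarsfeld index, induced matching number and independence number.
\end{thm}

Theorem \ref{thm:graphs} is a special case of a statement about all square-free monomial ideals. The \emph{partial regularities} of a graded module $M$ are
\[
\reg_i(M)=\max\{s : \beta_{j,j+s}(M)\neq0 \text{ for some } j\le i\}.
\]
They record how many rows of the Betti table have appeared by column $i$.

\begin{thm}\label{thm:main}
Let $\HH$ be a simple hypergraph with edge ideal $0\neq I\subseteq R$, all of whose edges have at least two vertices. Let $d\ge\dim R/I$. Then $\HH$ is an induced subhypergraph of a simple hypergraph $\HH'$, with edge ideal $I'\subseteq R'$, such that:
\begin{enumerate}
\item $R'/I'$ is Cohen-Macaulay of dimension $d$.
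\item $\reg(R'/I')=\reg(R/I)$, and $\reg_i(R'/I')=\reg_i(R/I)$ for every $i$.
\item Every edge of $\HH'$ that is not in $\HH$ has exactly two vertices.
\item Every induced matching of $\HH'$ with at least two edges lies in $\HH$. In particular, $\indmatch(\HH')=\indmatch(\HH)$.
\end{enumerate}
\end{thm}

The classical way to make a graph Cohen-Macaulay is to attach a whisker at each vertex \cite{Vil}; see \cite{BVT,CN} for generalizations. Whiskering raises both the regularity and the induced matching number to the independence number, so it erases the information that Theorem \ref{thm:main} retains.

Constantinescu, Kahle and Varbaro \cite{CKV2}, building on work of Januszkiewicz and \'Swi\k{a}tkowski and of Osajda \cite{Osa}, showed that edge ideals with property $N_p$ have unbounded regularity. They asked whether a bound depending only on $p$ exists in the Cohen-Macaulay case. Theorem \ref{thm:main} gives a negative answer in every characteristic, and determines which pairs of regularity and dimension occur.

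\begin{cor}\label{cor:Np}
For every $p\ge1$ and all $1\le r\le d$, there is a graph with edge ideal $I\subseteq R$ such that $R/I$ is Cohen-Macaulay of dimension $d$, has property $N_p$, and has regularity $r$.
\end{cor}

Whiskered graphs are vertex-decomposable, and one might hope for the same in Theorem \ref{thm:main}. Our last result shows that this is impossible.

\begin{prop}\label{prop:vd}
Let $G$ be a vertex-decomposable, or more generally a shellable, graph with edge ideal $I\subseteq R$. If $R/I$ has property $N_3$, then $\reg(R/I)\le2$.
\end{prop}

To prove Theorem \ref{thm:main} we must kill homology in the links of a simplicial complex. Attaching a cone would create induced 4-cycles, and hence new nonlinear syzygies. The main step, Theorem \ref{thm:filling}, provides an acyclic substitute for the cone that has the same dimension and creates no short induced cycles. Replacing cells by acyclic blocks is the method of Kan and Thurston \cite{KT} and of Maunder \cite{Mau}; the difficulty here lies in constructing the blocks. Our one substantial outside input is a theorem of Januszkiewicz and \'Swi\k{a}tkowski \cite{JS}, stated below as Theorem \ref{thm:JS}.

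\medskip
Section \ref{sec:notation} fixes notation and recalls the results that we use. In Section \ref{sec:fillings} we construct the acyclic blocks. In Section \ref{sec:CM} we attach them while keeping track of regularity, and so prove Theorem \ref{thm:main}. Corollary \ref{cor:Np} and Proposition \ref{prop:vd} are proved in Section \ref{sec:linear}.

\section{Notation and terminology}\label{sec:notation}

\subsection{Hypergraphs and simplicial complexes}

A hypergraph is \emph{simple} if no edge contains another. Its \emph{edge ideal} is generated by the monomials $\prod_{x\in E}x$, with $E$ an edge. This is the Stanley-Reisner ideal $I_\Delta$ of the \emph{independence complex} $\Delta$, whose minimal non-faces are the edges. An \emph{induced matching} is a set of pairwise disjoint edges whose union contains no other edge, and $\indmatch$ denotes the largest size of one.

All simplicial complexes are finite and contain the empty face. We write $2^\sigma$ for the simplex on a set $\sigma$, and count $\{\emptyset\}$ as a simplex of dimension $-1$. For any set $W$, the \emph{induced subcomplex} $\Delta[W]$ consists of the faces contained in $W$. We write $\link_\Delta v$ and $\del_\Delta v$ for the link and deletion of a vertex, and $v*\Delta$ for the cone with apex $v$. A complex is \emph{flag} if every clique of its graph is a face. Homology has coefficients in $k$, and \emph{acyclic} means that all reduced homology vanishes.

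\subsection{Regularity and the Cohen-Macaulay property}

We abbreviate $\reg(R/I_\Delta)$ to $\reg\Delta$. Hochster's formula \cite[Corollary 5.12]{MS} states that
\begin{equation}\label{eq:Hochster}
\beta_{j,j+s}(R/I_\Delta)=\sum_{|W|=j+s}\dim_k\Ht_{s-1}(\Delta[W]).
\end{equation}
Thus $\reg\Delta\le r$ if and only if $\Ht_i(\Delta[W])=0$ for all $W$ and all $i\ge r$. In particular $\reg\Delta\le\dim\Delta+1$. We will also use that $\reg(\link_\Delta v)\le\reg\Delta$, and that if $\reg\Delta=r$ then $\Ht_{r-1}(\link_\Delta\sigma)\ne0$ for some face $\sigma$; see \cite[Section 2]{HW}.

By Reisner's criterion, a complex of dimension $d\ge0$ is Cohen-Macaulay if and only if its reduced homology vanishes in degrees below $d$ and every vertex link is Cohen-Macaulay of dimension $d-1$. A cone over a Cohen-Macaulay complex is Cohen-Macaulay. If two complexes and their intersection are Cohen-Macaulay of the same dimension, then so is their union, by the depth lemma.

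\subsection{Short cycles and convexity}

Fix an integer $\ell\ge4$. Paths and induced cycles are taken in the graph of a complex, and induced cycles have length at least 4. We call a complex \emph{$\ell$-chordal} if it is flag and has no induced cycle of length at most $\ell$. (Such complexes are called $(\ell+1)$-large in \cite{JS}.) Induced subcomplexes and links of an $\ell$-chordal complex are $\ell$-chordal, as are cones over it.

Let $A$ be an induced subcomplex of $Y$. An \emph{excursion from $A$} is a path whose ends are distinct non-adjacent vertices of $A$, and whose other vertices are outside $A$. We say that $A$ is \emph{convex} in $Y$ if there is no excursion from $A$ of length at most $\ell$. A shortest excursion is an induced path.

We use the following observation repeatedly. Suppose that $\gamma$ is an induced path with both ends in $A$, or an induced cycle containing two non-adjacent vertices of $A$. Then every vertex of $\gamma$ outside $A$ lies on a subpath of $\gamma$ that is an excursion from $A$.

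\begin{lem}\label{lem:glue}
Let $X$ and $Y$ be $\ell$-chordal complexes such that $A=X\cap Y$ is induced in both and convex in $Y$. Then $X\cup Y$ is $\ell$-chordal, and every convex subcomplex of $X$, including $X$ itself, is convex in $X\cup Y$.
\end{lem}

\begin{proof}
No edge joins a vertex outside $X$ to a vertex outside $Y$. Hence $X\cup Y$ is flag, and an excursion from $X$ is an excursion from $A$ in $Y$, so has length greater than $\ell$. It follows that an induced path of length at most $\ell$ with ends in $X$ stays in $X$, which gives the assertion on convexity. It also follows that an induced cycle of length at most $\ell$ either lies in $X$, or meets $X$ in at most an edge and so lies in $Y$. Neither is possible.
\end{proof}

The following complexes arise as developments of simplices of finite groups, with a cyclic group of order $q$ on each face of codimension one. See also \cite[Section 3]{ABJLMS}.

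\begin{thm}[Januszkiewicz and \'Swi\k{a}tkowski {\cite[Section 19]{JS}}]\label{thm:JS}
For all $m\ge1$, $q\ge2$ and $\ell\ge4$ there is a finite $\ell$-chordal complex $D$, with vertices colored by $m$ colors, such that every facet has exactly one vertex of each color, and every face with $m-1$ vertices lies in exactly $q$ facets.
\end{thm}

\section{Acyclic fillings}\label{sec:fillings}

This section is devoted to the following theorem. We call the complex $N$ that it provides a \emph{filling} of $L$.

\begin{thm}\label{thm:filling}
Let $d\ge0$. Every $\ell$-chordal complex $L$ of dimension at most $d-1$ is a convex subcomplex of an acyclic $\ell$-chordal complex $N$ of dimension at most $d$.
\end{thm}

The proof is by induction on $d$, and has three ingredients. Fillings of lower dimension let us generate the homology of any complex of dimension $d-1$ by copies of one standard homology sphere $S$, one copy for each top face. They also give a collar from $S$ to a larger homology sphere $T$. Finally, we construct a complex $B$ that contains many more copies of $T$ than it has faces. Coning off a few of these copies makes all the others null-homologous. Enough copies are left over to kill every standard sphere through a collar, including the standard spheres contributed by $B$ itself.

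\subsection{Many copies of a complex}

\begin{lem}\label{lem:copies}
Let $T\ne\{\emptyset\}$ be $\ell$-chordal and let $q\ge2$. There is an $\ell$-chordal complex $B$ that is the union of a finite family of induced subcomplexes $T_\alpha\cong T$ with the following properties.
\begin{enumerate}
\item[(a)] Every face of $B$ lies in $T_\alpha$ for at least $q$ indices $\alpha$.
\item[(b)] Let $v_0,\dots,v_m$ be vertices, with $m\le\ell$. Suppose that $v_0\neq v_m$ are in $T_\alpha$, that $v_1,\dots,v_{m-1}$ are not, and that any two consecutive $v_i$ are vertices of a common $T_\beta$ with $\beta\ne\alpha$. Then $v_0$ and $v_m$ are adjacent.
\end{enumerate}
\end{lem}

\begin{proof}
Take an $(\ell+1)$-chordal complex $D$ as in Theorem \ref{thm:JS}, using the facets of $T$ as colors. The indices $\alpha$ are the facets of $D$. For a vertex $v$ of $T$, let $\alpha_v\subseteq\alpha$ consist of the vertices whose color does not contain $v$. Let $T_\alpha$ be the copy of $T$ in which each $v$ is renamed $(v,\alpha_v)$, and let $B=\bigcup T_\alpha$.

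If $\alpha$ and $\beta$ have different vertices of color $x$, then $\alpha_v=\beta_v$ forces $v\in x$. So the common vertices of two members of the family form a face of both. Hence each $T_\alpha$ is induced in $B$, and (b) holds for $m=1$. If $\alpha$ and $\beta$ differ only in the color $x$, then $T_\alpha$ and $T_\beta$ share their copy of $x$. This proves (a).

Call two faces of $D$ \emph{compatible} if their union is a face. Let $\Gamma$ be the graph on the vertices of $B$ in which $(v,\varphi)$ and $(w,\psi)$ are adjacent when $\varphi$ and $\psi$ are compatible. As $D$ is flag, the cliques of $\Gamma$ are exactly the sets of vertices that lie in a single $T_\alpha$.

We claim that $\Gamma$ has no induced cycle of length at most $\ell+1$. This is Haglund's lemma on face complexes (see \cite{Osa}), and we include the short proof. Suppose that $\varphi_1,\dots,\varphi_m$, with $4\le m\le\ell+1$, is a cyclic sequence of faces in which exactly the consecutive pairs are compatible. Choose it with $\sum|\varphi_i|$ least. No $\varphi_i$ is empty, and not all are vertices, so we may write $\varphi_1=\psi\cup\psi'$ with $\psi$ and $\psi'$ proper subsets. Since $D$ is flag, one of these, say $\psi$, is incompatible with $\varphi_3$. Let $j\ge4$ be least such that $\psi$ is compatible with $\varphi_j$. Then $\psi,\varphi_2,\dots,\varphi_j$ is a smaller sequence of the same kind, a contradiction.

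Now let $m\ge2$ in (b). Take a shortest path in $\Gamma$ from $v_0$ to $v_m$ that has length at least 2 and has its other vertices outside $T_\alpha$. With the edge $v_0v_m$ of $\Gamma$ it forms a cycle without chords, which by the claim is a triangle. The triangle lies in some $T_\beta$ with $\beta\ne\alpha$, and the case $m=1$ applies.

It remains to see that $B$ is $\ell$-chordal. Every clique of $B$ lies in some $T_\alpha$, so $B$ is flag. An induced cycle of $B$ of length at most $\ell$ has a chord in $\Gamma$, so it contains two non-adjacent vertices of some $T_\alpha$. By (b), $T_\alpha$ is convex in $B$. The cycle therefore lies in $T_\alpha$, which is impossible.
\end{proof}

\subsection{Standard spheres}\label{sub:standard}

Suppose that Theorem \ref{thm:filling} is known for all $d\le j$. For finite ordered sets $\sigma$ we recursively define complexes $S_\sigma$ (when $|\sigma|\le j+1$) and $C_\sigma$ (when $|\sigma|\le j$). Put
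\[
S_\sigma=2^\sigma\cup\bigcup_{\tau\subsetneq\sigma}C_\tau,
\]
and let $C_\sigma$ be a filling of $S_\sigma$ of dimension at most $|\sigma|$. Thus $S_\emptyset=\{\emptyset\}$ and $C_\emptyset$ is a point. We make one choice for each value of $|\sigma|$ and transport it by order-preserving bijections. The vertices of $C_\sigma$ outside $S_\sigma$, which we call \emph{interior}, are taken to be new for each $\sigma$. For any complex $Y$ with ordered vertices, set
\[
Y\ang{j}=Y\cup\bigcup_{\sigma\in Y,\ |\sigma|\le j}C_\sigma .
\]
For nonempty $\sigma$ we have $S_\sigma=2^\sigma\ang{|\sigma|-1}$. Part (2) of the next lemma therefore shows, at each stage of the recursion, that $S_\sigma$ is $\ell$-chordal, so that the filling $C_\sigma$ exists.

\begin{lem}\label{lem:standard}
Let $Y$ be any complex.
\begin{enumerate}
\item If $Y'$ is an induced subcomplex of $Y$, and $\Sigma$ is a subcomplex of $Y'$ whose faces have at most $j$ vertices, then $Y'\cup\bigcup_{\sigma\in\Sigma}C_\sigma$ is induced in $Y\ang{j}$.
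\item If $Y$ is $\ell$-chordal, then so is $Y\ang{j}$, and every convex subcomplex of $Y$ is convex in $Y\ang{j}$.
\item We have $\Ht_i(Y\ang{j})=0$ for $i<j$, and $\Ht_i(Y\ang{j})\cong\Ht_i(Y)$ for $i>j$. For each $\sigma\in Y$ with $j+1$ vertices, $S_\sigma$ has the homology of a $j$-sphere. The resulting classes $s_\sigma$ span $\Ht_j(Y\ang{j})$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a face that is not in $Y$, and choose $\rho$ minimal such that it lies in $C_\rho$. As $S_\rho$ is induced in $C_\rho$, the face contains an interior vertex of $C_\rho$. This proves (1). Thus $Y\ang{j}$ is built from $Y$ by attaching the $C_\sigma$, in order of increasing $|\sigma|$, along the induced subcomplexes $S_\sigma$. Now (2) follows from Lemma \ref{lem:glue}.

The union of the $C_\sigma$ over all faces of a complex is acyclic. This follows from the Mayer-Vietoris sequence by induction on the number of faces, since $C_\sigma$ meets the union of the earlier blocks in $\bigcup_{\tau\subsetneq\sigma}C_\tau$. In $Y\ang{j}$, this acyclic union meets $Y$ in the subcomplex $Y_{\le j}$ of faces with at most $j$ vertices. Hence $\Ht_i(Y\ang{j})\cong H_i(Y,Y_{\le j})$, naturally with respect to inclusions. Applying this to $Y$ and to $2^\sigma$ gives (3).
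\end{proof}

\subsection{Collars}

\begin{lem}\label{lem:collar}
Suppose that Theorem \ref{thm:filling} is known for $d-1$. Let $S$ be an $\ell$-chordal complex of dimension at most $d-1$, with a vertex $u$. There is an $\ell$-chordal complex $F\supseteq S$ of dimension at most $d$, with an induced subcomplex $T$ of dimension at most $d-1$, such that:
\begin{enumerate}
\item $S$ is convex in $F$.
\item The inclusions of $S$ and of $T$ in $F$ induce isomorphisms in homology.
\item The only common vertex of $S$ and $T$ is $u$, and every path from $S$ to $T$ that avoids $u$ has length greater than $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Begin with $F=T=S$. To \emph{push} a vertex $v$ of $T$, choose a filling $N$ of $\link_Tv$ of dimension at most $d-1$, using new vertices, and replace $F$ and $T$ with
\[
F'=F\cup(v*N),\qquad T'=\del_Tv\cup N.
\]
The cone $v*N$ meets $F$ in $v*\link_Tv$, which is induced in $F$ and convex in $v*N$. By Lemma \ref{lem:glue}, $F'$ is $\ell$-chordal and (1) persists. Also $T'$ is induced in $F'$.

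Since we attach one cone along another, the inclusions $F\subseteq F'$ and $T\subseteq T\cup(v*N)$ are homology isomorphisms. Hence so is $T\cup(v*N)\subseteq F'$. Moreover $T\cup(v*N)$ is obtained from $T'$ by coning off the acyclic complex $N$. So $T'\subseteq F'$ is a homology isomorphism, and (2) persists.

Give the vertices of $S$ level 0. In round $i$, for $i=1,\dots,\ell+1$, push each vertex of level $i-1$ other than $u$, and give the new vertices level $i$. During round $i$, every vertex of $T$ other than $u$ has level $i-1$ or $i$. Levels therefore differ by at most one along any edge that avoids $u$. At the end, all vertices of $T$ other than $u$ have level $\ell+1$, which gives (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:filling}}

For $d=0$ take a point. For $d=1$, join each vertex of $L$ to a new central vertex by a path of length $\ell$. Now let $d\ge2$, and assume the theorem for all smaller values of $d$.

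\medskip\noindent\emph{Construction.}
Let $\sigma$ be a set of $d$ vertices and $u$ one further vertex, and put
\[
S=\bigl(2^\sigma\cup2^{\{u\}}\bigr)\ang{d-1}=S_\sigma\cup C_{\{u\}}.
\]
By Lemma \ref{lem:standard}, $S$ is $\ell$-chordal and has the homology of a $(d-1)$-sphere. Let $F$ and $T$ be given by Lemma \ref{lem:collar}. Then $T$ also has the homology of a $(d-1)$-sphere, and the wedge $S\cup T$ is an induced subcomplex of $F$.

Write $f(\cdot)$ for the total number of faces of a complex. Apply Lemma \ref{lem:copies} to $T$ with $q=f(T)(2+f(L))$. By (a), the resulting complex $B$ comes with at least
\[
q\,f(B)/f(T)\ge 2f(B)+f(L)
\]
copies $T_\alpha$. Let $B'$ be a second copy of $B$, with its own family of $T_\alpha$, and let $u_\alpha\in T_\alpha$ be the vertex corresponding to $u$. Set
\[
Y=L\sqcup B\sqcup B',\qquad X=Y\ang{d-1}.
\]
By Lemma \ref{lem:standard}, $X$ is $\ell$-chordal, and $L$ and $Y$ are convex in $X$. The reduced homology of $X$ is concentrated in degree $d-1$, where it is spanned by the classes $s_\sigma$ of the faces $\sigma\in Y$ with $d$ vertices.

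Let $t_\alpha\in\Ht_{d-1}(X)$ be the image of a generator of $\Ht_{d-1}(T_\alpha)$. The classes of the copies in $B$ span a space of dimension at most $f(B)$. Choose at most $f(B)$ copies in $B$ whose classes span this space, call them \emph{basic}, and call the others \emph{spare}. Do the same in $B'$. Each of $B$ and $B'$ has at least $f(B)+f(L)$ spare copies. We can therefore assign distinct spare indices $\alpha(\sigma)$ to the faces $\sigma\in Y$ with $d$ vertices, so that
\begin{equation}\label{eq:opposite}
T_{\alpha(\sigma)}\subseteq B' \text{ if } \sigma\in L\sqcup B,\qquad T_{\alpha(\sigma)}\subseteq B\text{ if }\sigma\in B'.
\end{equation}

We now define pieces $P_\alpha$, each meeting $X$ in an induced subcomplex $A_\alpha$. The vertices of $P_\alpha$ outside $A_\alpha$ are new for each $\alpha$.
\begin{itemize}
\item If $T_\alpha$ is basic, then $A_\alpha=T_\alpha$ and $P_\alpha$ is a cone over $T_\alpha$.
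\item If $\alpha=\alpha(\sigma)$, then $A_\alpha=S_\sigma\cup C_{\{u_\alpha\}}\cup T_\alpha$. By \eqref{eq:opposite} and Lemma \ref{lem:standard}(1), this is an induced subcomplex of $X$ isomorphic to $S\cup T$. We let $P_\alpha$ be a copy of $F$, attached by this isomorphism.
\end{itemize}
In both cases $H_*(P_\alpha,A_\alpha)$ is one-dimensional and lies in degree $d$. The boundary in $\Ht_{d-1}(X)$ of a suitable generator is $t_\alpha$ in the first case. In the second it is $s_\sigma-\lambda t_{\alpha}$ for some $\lambda\in k$, by Lemma \ref{lem:collar}(2). Every $t_\alpha$ is in the span of the basic classes, so these boundaries together span $\Ht_{d-1}(X)$.

Choose a set of pieces whose boundaries form a basis of $\Ht_{d-1}(X)$, and let $N$ be the union of $X$ with the chosen pieces. Then $\dim N\le d$, and $N$ is acyclic by the exact sequence of the pair $(N,X)$. It is flag, as the pieces are flag and are attached along subcomplexes that are induced on both sides.

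\medskip\noindent\emph{Short cycles and convexity.}
Let $\gamma$ be an induced cycle of $N$, or an induced path with both ends in $L$, of length at most $\ell$. It suffices to show that $\gamma$ lies in $X$. Suppose instead that $\gamma$ has a vertex in some $P_\alpha$ that is outside $X$.

A cycle that meets $X$ in at most an edge lies in a single piece, and the pieces are $\ell$-chordal. Thus every vertex of $\gamma$ outside $X$ lies on an excursion from $X$. Such an excursion lies in one piece $P_\beta$, and \emph{both of its ends are in $T_\beta$}. This is clear for a cone. In a copy of $F$, the ends cannot both be in $S$, by Lemma \ref{lem:collar}(1). Nor can one be in $S$ and the other in $T$ with both different from $u$, by Lemma \ref{lem:collar}(3).

In particular, the excursions of $\gamma$ from $X$ begin and end in $Y$. A vertex of $\gamma$ that is in $X$ but not in $Y$ would therefore lie on an excursion from $Y$ inside $X$, contrary to convexity. So all vertices of $\gamma$ in $X$ belong to $Y$. Any two of these that are consecutive along $\gamma$ are adjacent in $Y$ or lie in a common $T_\beta$. Hence they all lie in whichever of $B$ and $B'$ contains $T_\alpha$, say in $B$. This rules out a path with ends in $L$.

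So $\gamma$ is a cycle. It contains two non-adjacent vertices of $P_\alpha$ and does not lie in $P_\alpha$, so it contains an excursion from $P_\alpha$. The ends of this excursion are in $A_\alpha\cap B$, which equals $T_\alpha$ by \eqref{eq:opposite}. List the vertices of the excursion that lie in $B$ as $v_0,\dots,v_m$. Two consecutive ones are joined either through a piece $P_\beta$ with $\beta\ne\alpha$, or by an edge of $B$ that is not in $T_\alpha$. By Lemma \ref{lem:copies}(b), $v_0$ and $v_m$ are adjacent. This contradicts the definition of an excursion, and completes the proof. \qed

\section{Regularity in a Cohen-Macaulay extension}\label{sec:CM}

In this section we prove Theorem \ref{thm:main}. The independence complex of a hypergraph need not be flag, so we first replace convexity with a notion that applies to all complexes.

\begin{defn}
Let $X$ be an induced subcomplex of $Y$, and call the vertices of $Y$ outside $X$ \emph{new}. We say that $Y$ is an \emph{$\ell$-extension} of $X$ if every set $W$ of at most $\ell$ vertices that contains a new vertex contains a new vertex whose link in $Y[W]$ is a simplex.
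\end{defn}

\begin{lem}\label{lem:ext}
\begin{enumerate}
\item An $\ell$-extension of an $\ell$-extension of $X$ is an $\ell$-extension of $X$.
\item If $Y$ is an $\ell$-extension of $A$, then $v*Y$ is an $\ell$-extension of $v*A$.
\item Let $A$ be any subcomplex of $X$, and let $Y$ be an $\ell$-extension of $A$ whose new vertices are not in $X$. Then $X\cup Y$ is an $\ell$-extension of $X$.
\item An $\ell$-chordal complex is an $\ell$-extension of each convex subcomplex $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) are immediate. For (3), note that $X$ is induced in $X\cup Y$, and that a new vertex has the same link in $X\cup Y$ as in $Y$.

For (4), let $U$ be a component of the graph induced on the new vertices of $W$. Let $Q$ be the set of vertices of $W$ in $A$ that have a neighbor in $U$. By convexity $Q$ is a clique. The graph on $U\cup Q$ has at most $\ell$ vertices, so is chordal. By Dirac's theorem \cite{Dir}, it is complete or has two non-adjacent simplicial vertices. In either case it has a simplicial vertex in $U$, and this is the required vertex.
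\end{proof}

We need two operations that do not increase regularity. The first kills homology.

\begin{lem}\label{lem:global}
Let $d,r\ge1$, and let $X$ be a complex with $\dim X\le d$ and $\reg X\le r$. Then $X$ has an $\ell$-extension $X'$ with $\dim X'\le d$, with $\reg X'\le r$, and with $\Ht_i(X')=0$ for all $i<d$.
\end{lem}

\begin{proof}
Let $j=\min\{r,d\}$. By Lemma \ref{lem:standard}(3), we can choose faces $\sigma\in X$ with $j$ vertices whose classes $s_\sigma$ form a basis of $\Ht_{j-1}(X\ang{j-1})$. Let $X'$ be the union of $X\ang{j-1}$ with the corresponding $C_\sigma$. Then $X'$ is built from $X$ by attaching fillings, so is an $\ell$-extension by Lemma \ref{lem:ext}. Every face of $X'$ outside $X$ has dimension at most $j$.

For each chosen $\sigma$, the homology of $(C_\sigma,S_\sigma)$ is one-dimensional, lies in degree $j$, and has boundary spanned by $s_\sigma$. Hence $\Ht_i(X')=0$ for $i<j$, and $\Ht_i(X')\cong\Ht_i(X)$ for $i\ge j$. If $r>d$, then $j=d$ and $\reg X'\le d+1\le r$, so we are done.

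If $r\le d$, then $j=r$ and $X'$ is acyclic. Let $z$ be an $i$-cycle in some $X'[W]$, where $i\ge r$. It bounds an $(i+1)$-chain of $X'$, and every such chain is supported on $X$. So $z$ is supported on $X[W]$, where it is a boundary because $\reg X\le r$. Thus $\reg X'\le r$.
\end{proof}

The second operation enlarges the link of a vertex.

\begin{lem}\label{lem:local}
Let $v$ be a vertex of $X$, and let $K$ be an $\ell$-extension of $L=\link_Xv$ whose new vertices are not in $X$. Then $X'=X\cup(v*K)$ is an $\ell$-extension of $X$ with the same homology as $X$, and
\[
\reg X'\le\max\{\reg X,\reg K\}.
\]
\end{lem}

\begin{proof}
Lemma \ref{lem:ext} shows that $X'$ is an $\ell$-extension. If $v\in W$, then $X'[W]$ is obtained from $X[W]$ by attaching the cone $v*K[W]$ along the cone $v*L[W]$, so the two have the same homology. This applies in particular to $X'$ and $X$.

Now let $v\notin W$ and $i\ge\max\{\reg X,\reg K\}$. The complex $X'[W]$ is the union of $X[W]$ and $K[W]$, which meet in $L[W]$. By the Mayer-Vietoris sequence, $\Ht_i(X'[W])$ embeds in the kernel of
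\[
\Ht_{i-1}(L[W])\longrightarrow\Ht_{i-1}(X[W]).
\]
By the Mayer-Vietoris sequence for the star and deletion of $v$, this kernel is a quotient of $\Ht_i(X[W\cup\{v\}])$, which is zero.
\end{proof}

\begin{thm}\label{thm:ext}
Let $d\ge0$ and $r\ge1$. Every complex $X$ with $\dim X\le d$ and $\reg X\le r$ has an $\ell$-extension that is Cohen-Macaulay of dimension $d$ and has regularity at most $r$.
\end{thm}

\begin{proof}
We use induction on $d$. If $d=0$, take $X$ itself, or a point if $X=\{\emptyset\}$.

Let $d\ge1$, and let $X_0$ be given by Lemma \ref{lem:global}. We treat each vertex $v$ of $X_0$ once, in any order. Let $Z$ be the current complex, with $\dim Z\le d$ and $\reg Z\le r$. Then $L=\link_Zv$ has dimension at most $d-1$ and regularity at most $r$. By induction, $L$ has an $\ell$-extension $K$ that is Cohen-Macaulay of dimension $d-1$, with $\reg K\le r$. We replace $Z$ with $Z'=Z\cup(v*K)$. By Lemma \ref{lem:local} this is an $\ell$-extension with the same homology, and $\reg Z'\le r$.

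Call a vertex \emph{good} if its link is Cohen-Macaulay of dimension $d-1$. In $Z'$ the vertex $v$ is good, as its link is $K$. Each new vertex $w$ is good, as its link is $v*\link_Kw$. We claim that every good vertex $w\ne v$ of $Z$ remains good. Its link is unchanged unless $w$ is a vertex of $L$, in which case
\[
\link_{Z'}w=\link_Zw\cup(v*\link_Kw),\qquad \link_Zw\cap(v*\link_Kw)=v*\link_Lw .
\]
Here $\link_Lw$ is the link of $v$ in $\link_Zw$, so is Cohen-Macaulay of dimension $d-2$. Thus both terms of the union, and their intersection, are Cohen-Macaulay of dimension $d-1$. This proves the claim.

Once all vertices of $X_0$ have been treated, every vertex is good, and the reduced homology still vanishes below degree $d$. Reisner's criterion finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Delta$ be the independence complex of $\HH$, on the vertex set $V$ of size $n$. Then $\dim\Delta\le d-1$. Put $r=\reg\Delta$. The hypotheses on $\HH$ give $r\ge\reg_1(R/I)\ge1$. Choose
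\[
\ell\ge\max\{n+r,\ 2d+2\}.
\]
By Theorem \ref{thm:ext}, $\Delta$ has an $\ell$-extension $\Delta'$ that is Cohen-Macaulay of dimension $d-1$, with $\reg\Delta'\le r$. Let $\HH'$ be the hypergraph of minimal non-faces of $\Delta'$. As $\Delta$ is induced in $\Delta'$, the hypergraph $\HH$ is induced in $\HH'$. Part (1) holds by construction.

By \eqref{eq:Hochster}, each graded Betti number of $R'/I'$ is at least the corresponding one of $R/I$. So $\reg\Delta'=r$, and $\reg_i(R'/I')\ge\reg_i(R/I)$ for all $i$. For the reverse inequality, suppose that $\beta_{j,j+s}(R'/I')\ne0$ with $1\le j\le i$. We must show that $s\le\reg_i(R/I)$. This is clear if $s\le1$. It is also clear if $j>n$, since then $\reg_i(R/I)=r$. In the remaining case there is a set $W$ with
\[
|W|=j+s\le n+r\le\ell\qquad\text{and}\qquad\Ht_{s-1}(\Delta'[W])\ne0,
\]
where $s\ge2$. Deleting a vertex whose link is a simplex does not change homology in positive degrees. We can thus delete the new vertices of $W$ one at a time, and obtain $\Ht_{s-1}(\Delta[W\cap V])\ne0$. Hence $\beta_{j',j'+s}(R/I)\ne0$ for some $j'\le j$. This proves (2).

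Let $E$ be an edge of $\HH'$ that is not in $\HH$. Then $E$ contains a new vertex, $2\le|E|\le d+1$, and $\Delta'[E]$ is the boundary of a simplex. A vertex link in this boundary is a simplex only when $|E|=2$. This proves (3).

Finally, suppose that such an edge $E$ and another edge $E'$ belong to an induced matching. Then $|E\cup E'|\le\ell$, and $\Delta'[E\cup E']$ is the join of the boundaries of the simplices on $E$ and $E'$. No vertex link in this join is a simplex, contrary to the definition of an $\ell$-extension. This proves (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
Apply Theorem \ref{thm:main} with $d=\dim R/I$, which is the independence number. By (3), the result is a graph. The Green-Lazarsfeld index is preserved by (2), since property $N_p$ is equivalent to $\reg_p(R/I)=1$.
\end{proof}

\begin{rem}
The hypergraph $\HH'$ depends on the characteristic of $k$, through the choices of bases in the proofs of Theorem \ref{thm:filling} and Lemma \ref{lem:global}. It has very many vertices, and we have made no attempt to bound their number. In particular, Theorem \ref{thm:main} does not transfer bounds that involve the number of variables.
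\end{rem}

\section{Linear syzygies and vertex-decomposability}\label{sec:linear}

Eisenbud, Green, Hulek and Popescu \cite[Theorem 2.1]{EGHP} proved that $R/I_\Delta$ has property $N_p$ if and only if $\Delta$ is flag and has no induced cycle of length at most $p+2$.

\begin{proof}[Proof of Corollary \ref{cor:Np}]
Take $D$ as in Theorem \ref{thm:JS}, with $m=r$, with $q=r+1$, and with $\ell\ge p+2$. If $D$ has $h$ facets, then it has $rh/q<h$ faces with $r-1$ vertices. So $\Ht_{r-1}(D)\ne0$. Since $\dim D=r-1$, the Stanley-Reisner ring of $D$ has both regularity and dimension equal to $r$, and it has property $N_p$. Now apply Theorem \ref{thm:main} to the graph of non-edges of $D$.
\end{proof}

Every graph with an edge satisfies $1\le\indmatch\le\reg(R/I)\le\dim R/I$. Cohen-Macaulay graphs satisfy no further relation among these invariants.

\begin{cor}
For all $1\le\nu\le r\le d$, there is a Cohen-Macaulay graph with induced matching number $\nu$, with $\reg(R/I)=r$, and with $\dim R/I=d$.
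\end{cor}

\begin{proof}
Corollary \ref{cor:Np} gives a Cohen-Macaulay graph with property $N_2$, hence with induced matching number 1, whose regularity is $r-\nu+1$ and whose dimension is $d-\nu+1$. Add $\nu-1$ isolated edges. Each preserves the Cohen-Macaulay property and raises all three invariants by one.
\end{proof}

We finish with the obstruction to vertex-decomposable extensions. As in \cite{HW}, a graph is called vertex-decomposable or shellable when its independence complex is, in the nonpure sense of Bj\"orner and Wachs \cite{BW}. We need only three facts from \cite{BW}: vertex-decomposable complexes are shellable, links in a shellable complex are shellable, and a shellable complex is homotopy equivalent to a wedge of spheres.

\begin{proof}[Proof of Proposition \ref{prop:vd}]
Suppose that the independence complex $\Delta$ has $\reg\Delta=r\ge3$. Then some link $L$ in $\Delta$ has $\Ht_{r-1}(L)\ne0$. As $L$ is homotopy equivalent to a wedge of spheres, one of its components has $\pi_{r-1}\ne0$. On the other hand, property $N_3$ says that $\Delta$, and therefore $L$, is flag with no induced cycle of length 4 or 5. The universal cover of each component of such a complex is contractible \cite[Theorem 4.1]{JS}. Since $r-1\ge2$, this is a contradiction.
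\end{proof}

\begin{rem}
The bound in Proposition \ref{prop:vd} is attained by the complement of a 6-cycle. By the proposition, the graphs of Corollary \ref{cor:Np} with $p\ge3$ and $r\ge3$ are not induced subgraphs of any shellable graph with the same Green-Lazarsfeld index. The argument does not apply to property $N_2$. We do not know whether the regularity of a vertex-decomposable graph is bounded in terms of its induced matching number.
\end{rem}

\end{document}
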